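\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\H{{\mathcal H}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\Corr{\mathrm{Corr}}
\def\HC{\mathsf{TC}}
\def\HS{\mathrm{HS}}
\def\TV{\mathrm{TV}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}

\title[A dependency graph for log-concave measures]{A sparse dependency graph for all marginals of a log-concave measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnese and Lacker proved that most low-dimensional coordinate marginals of a log-concave measure on $\R^n$ are nearly product measures. We give a bound for all $2^n$ marginals at once. Every isotropic log-concave measure admits a weighted graph on its coordinates, of total weight $O(n)$, such that the relative entropy between any marginal and the product of its one-dimensional marginals is at most the weight spanned by the corresponding vertices. A version holds assuming only an upper bound on the correlation matrix. As a consequence, one can select on the order of $\varepsilon n/k$ coordinates of which \emph{every} $k$ are $\varepsilon$-close to independent in entropy, and this order is optimal. The optimal total variation rate $k/\sqrt n$ also follows, for any way of sampling $k$ coordinates which is uniform on pairs. The proof combines the Kannan--Lov\'asz--Simonovits theorem with a variance inequality for additive functions in which a boundary term takes the place of an upper Hessian bound.
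\end{abstract}

\maketitle

\section{Introduction}

Uncorrelated coordinates of a log-concave random vector need not be independent, but convexity limits how much dependence there can be. Arnese and Lacker \cite[Theorem 2.1]{AL} made this quantitative. If $\rho$ is log-concave on $\R^n$ with correlation matrix at most $\lambda I$, then its coordinate marginals $\rho_v$ satisfy
\begin{equation}\label{eq:AL}
\avg_{|v|=k}\|\rho_v-\otimes_{i\in v}\rho_i\|_{\TV}\le C\lambda^{1/3}\frac{k\log^{1/3}n}{n^{1/6}}.
\end{equation}
They suggested that the right order is $k/\sqrt n$, and they proved this, in relative entropy, under two-sided bounds on the Hessian of $\log\rho$.

An averaged bound, even at the optimal rate, leaves a large exceptional family. For fixed $k$, it allows on the order of $n^{k-1}$ strongly dependent $k$-sets, and it says nothing about where they lie. For instance, index $n=2^r-1$ coordinates by the nonzero $a\in\mathbb F_2^r$, and set $X_a=(-1)^{a\cdot U}$ with $U$ uniform on $\mathbb F_2^r$. Only a fraction $O(1/n)$ of the quadruples are dependent. Yet any $m$ coordinates with $\binom m2>n$ include four with $a+b=c+d$, and these are dependent.

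We show that log-concavity rules out such behavior. Dependence of every order can be charged to pairs of coordinates, and the total charge is $O(n)$. The charges do not depend on which marginal is considered. This gives a deterministic statement which implies the rate suggested in \cite{AL}, and which also yields conclusions beyond the reach of an average. For example, for fixed $k$, some positive proportion of the coordinates are nearly $k$-wise independent.

\section{Main results}

We follow the notation of \cite{AL}. For $X\sim\rho$ and $v\subset[n]$, the law of $X_v=(X_i)_{i\in v}$ is $\rho_v$, and $\Corr(\rho)$ is the correlation matrix. We write $H$ for relative entropy, $\H$ for differential entropy, and
\[
\HC(\rho_v)=H(\rho_v\,|\,\otimes_{i\in v}\rho_i)
\]
for the total correlation. Total variation is the $L^1$ distance, so Pinsker's inequality gives
\begin{equation}\label{eq:Pinsker}
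\|\rho_v-\otimes_{i\in v}\rho_i\|_{\TV}^2\le4\min\{1,\HC(\rho_v)\}.
\end{equation}
The letters $c,C$ denote positive universal constants, and $x\lesssim y$ means $x\le Cy$. For an array $(w_{ij})$ and $\lambda\ge1$, set
\[
w(v)=\sum_{i,j\in v,\ i\ne j}w_{ij},\qquad \lambda_*=\lambda\log(2\lambda).
\]

\subsection{The dependency graph}

\begin{theorem}\label{th:main}
Let $\rho$ be a log-concave probability density on $\R^n$ with $\Corr(\rho)\le\lambda I$. There are weights $w_{ij}=w_{ji}\ge0$ with $w([n])\lesssim\lambda_*n$ such that
\[
\min\{1,\HC(\rho_v)\}\le w(v)\qquad\text{for every }v\subset[n].
\]
Moreover, $\HC(\rho_v)\le w(v)$ whenever $\Corr(\rho_v)\ge I/2$. In particular, if $\rho$ is isotropic, then $w([n])\lesssim n$ and $\HC(\rho_v)\le w(v)$ for every $v$.
\end{theorem}

The proof is in Section \ref{se:main}. The weight $w_{ij}$ is not a function of the pair marginal $\rho_{ij}$ alone, since it must also pay for dependence among three or more coordinates. In the isotropic case, the choice $v=[n]$ is an entropic form of the slicing theorem.

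Our first consequence is an analogue, for independence, of the restricted invertibility principle of Bourgain and Tzafriri \cite{BT}.

\begin{corollary}\label{co:select}
Let $\rho$ be as in Theorem \ref{th:main}. For each integer $1\le m\le n/2$ there is a set $S\subset[n]$ of size $m$ such that
\[
\min\{1,\HC(\rho_v)\}\lesssim\lambda_*\frac mn\,|v|\qquad\text{for every }v\subset S.
\]
If $\rho$ is isotropic, the minimum may be replaced by $\HC(\rho_v)$.
\end{corollary}

Thus, for $0<\varepsilon<1$, there are $\lfloor c\varepsilon n/(\lambda_*k)\rfloor$ coordinates among which every $k$ have total correlation at most $\varepsilon$. The second consequence applies to arbitrary random sets.

\begin{corollary}\label{co:sample}
Let $\rho$ be as in Theorem \ref{th:main}, and let $v$ be a random subset of $[n]$ with $\PP(i,j\in v)\le\alpha$ for all $i\ne j$. Then
\[
\E\|\rho_v-\otimes_{i\in v}\rho_i\|_{\TV}^2\lesssim\lambda_*\alpha n.
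\]
If $\rho$ is isotropic, then $\E\,\HC(\rho_v)\lesssim\alpha n$.
\end{corollary}

For a uniform $k$-set, this replaces the right-hand side of \eqref{eq:AL} by $C\sqrt{\lambda_*}\,k/\sqrt n$. The same bound holds for a random block of any $2$-design with blocks of size $k$, such as a random $k$-term arithmetic progression modulo a prime $n$. For another example, if $\rho$ is isotropic and any two members of a family $\mathcal F$ share at most one point, then $\sum_{v\in\mathcal F}\HC(\rho_v)\lesssim n$.

\begin{remark}[Sharpness]\label{re:sharp}
The first three claims below are verified in Section \ref{se:sharp}.
\begin{enumerate}
\item The dependence on $m$, $|v|$ and $n$ in Corollary \ref{co:select} is optimal, as is the rate $k/\sqrt n$, already for $\lambda=3/2$.
\item The total weight must in general be at least of order $\lambda n$. We do not know whether the factor $\log(2\lambda)$ is needed.
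\item The weighted degrees are bounded only on average. A single degree can be forced to have order $\sqrt n$ while $\lambda$ stays bounded.
\item The truncation at $1$ is necessary without a lower bound on $\Corr(\rho_v)$, because two coordinates may nearly coincide; see \cite[Remark 2.5]{AL}.
\end{enumerate}
\end{remark}

\subsection{A variance inequality with a boundary term}

The argument of \cite{AL} rests on the inequality $\Var(\sum_if_i(X_i))\le\kappa\sum_i\Var f_i(X_i)$, which is derived from \cite{ALZ}. Here $\kappa$ is a ratio of upper and lower Hessian bounds. Without an upper bound, the best constant can be as large as $c\sqrt n$, as we show in Section \ref{se:sharp}. Our substitute changes the norm on the right-hand side.

To a smooth positive log-concave density $p$ on $\R$, associate
\begin{equation}\label{eq:omega}
\sigma=\frac1{\max p},\qquad z=\sigma p,\qquad\ell=\log\frac5z,\qquad\omega=\ell^2p+\sigma|p'|.
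\end{equation}
We call $\sigma$ the \emph{width} of $p$. The weight $\omega$ has integral at most $C$, however steep $p$ may be. Following \cite{BKL}, a density $e^{-V}$ is \emph{regular} if $V$ is smooth, its derivatives grow at most polynomially, and $aI\le\nabla^2V\le a^{-1}I$ for some $a>0$. None of our estimates depend on $a$.

\begin{theorem}\label{th:additive}
Let $\xi$ have a regular density $e^{-V}$ on $\R^n$ with $\nabla^2V\ge I$. Let $b_1,\dots,b_n$ be unit vectors with $\sum_ib_ib_i^\top\le\lambda I$. Define $\sigma_i$ and $\omega_i$ by \eqref{eq:omega} from the density of $X_i=\langle b_i,\xi\rangle$. Then
\[
\Var\Big(\sum_if_i(X_i)\Big)\lesssim\lambda\sum_i\sigma_i^{-2}\int_\R f_i^2\,\omega_i
\]
whenever the right-hand side is finite.
\end{theorem}

\subsection{Relation to earlier methods}

We use the Kannan--Lov\'asz--Simonovits (KLS) theorem: every log-concave measure has Poincar\'e constant at most $C\|\Cov\|_{\mathrm{op}}$. This is \cite[Theorem 1.1]{BKL}, which builds on a criterion of Song and Zhang; see also \cite{BaK}.

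Like \cite{AL}, we use Eldan's stochastic localization \cite{Eldan} and study conditional means given one coordinate. A sum over pairs already appears in \cite[Section 4.2]{AL}, where it bounds one part of the total variation error. Here the entire entropy is bounded by such a sum. The reason is an $L^2$ projection argument of the kind used for Fisher information inequalities, as in \cite{MB}. We run the localization from time $1$ to infinity, along which the posterior becomes Gaussian at a polynomial rate. The observation at time $1$ is removed by a Langevin diffusion. In this way Theorem \ref{th:additive} is only ever applied to uniformly log-concave measures.

\section{Proof of Theorem \ref{th:additive}}

Let $\xi\sim\mu=e^{-V}$ be regular with $\nabla^2V\ge I$. Then $\mu$ satisfies the Poincar\'e and log-Sobolev inequalities with the Gaussian constants. Fix a unit vector $b$, and let $p=e^{-W}$, $F$ and $Q$ be the density, distribution function and quantile function of $X=\langle b,\xi\rangle$.

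We recall that $\sigma^2/12\le\Var X\le\sigma^2$ and that $z\circ Q$ is concave on $(0,1)$; see \cite[Appendix B]{BL}. Hence $\sigma\le\sqrt{12}$ and $z\ge\min(F,1-F)$. Together with the unimodality of $z$, this gives
\begin{equation}\label{eq:tail}
\int_{\{z\le\varepsilon\}}\omega\le2\int_0^\varepsilon\log^2(5/u)\,du+2\varepsilon\lesssim\sqrt\varepsilon,\qquad0<\varepsilon\le1.
\end{equation}
In particular, each moment of $\ell$ with respect to $\omega$ is universally bounded. We also have $\int z^{-1/2}p\le3$, and $Q(u')-Q(u)\ge\sigma(u'-u)$ for $u<u'$.

\subsection{Coupling two slices}
Choose coordinates $(x,y)\in\R\times\R^{n-1}$ with $b=e_1$, and put
\[
G_g(x)=\int g(x,y)\mu(x,y)\,dy,
\]
so that $G_1=p$. Given $x_0,x_1\in\R$, let $T$ be the Knothe map from $\mu(x_0,\cdot)/p(x_0)$ to $\mu(x_1,\cdot)/p(x_1)$. Draw $y$ from the first density, and set $Z_0=(x_0,y)$ and $Z_1=(x_1,T(y))$. For $\theta\in[0,1]$, write $x_\theta$ and $Z_\theta$ for the linear interpolations.

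We repeat the usual transport proof of the Pr\'ekopa--Leindler inequality. The map $(1-\theta)\mathrm{id}+\theta T$ is triangular and injective, and its Jacobian is at least $(\det\nabla T)^\theta$. Change variables along this map, use $\nabla^2V\ge I$, and substitute
$\mu(x_1,T(y))\det\nabla T(y)=\mu(x_0,y)p(x_1)/p(x_0)$. For $g\ge0$ this gives
\begin{equation}\label{eq:slices}
G_g(x_\theta)\ge p(x_0)^{1-\theta}p(x_1)^\theta\,\E\Big[g(Z_\theta)e^{\theta(1-\theta)|Z_1-Z_0|^2/2}\Big],
\end{equation}
with equality at $\theta=0$. The case $g=1$, $\theta=1/2$ reads
\begin{equation}\label{eq:displacement}
\E e^{|Z_1-Z_0|^2/8}\le\frac{p(x_{1/2})}{\sqrt{p(x_0)p(x_1)}}\le\frac1{\sqrt{z(x_0)z(x_1)}}.
\end{equation}

\begin{lemma}\label{le:means}
Let $m(x)=\E[\xi\,|\,X=x]-\E\xi$, let $m^\perp$ be its component orthogonal to $b$, and let $\delta=1-\Var X$. Then
\[
|m|^2\lesssim\ell,\qquad\int|m^\perp|^2p\le\delta,\qquad\int|m^\perp|^2\omega\lesssim\sqrt\delta.
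\]
\end{lemma}

\begin{proof}
We may assume $\E\xi=0$. By \eqref{eq:displacement} and Jensen's inequality,
\[
|m(x_1)-m(x_0)|^2\le4\big(W(x_0)+W(x_1)-2W(x_{1/2})\big)\le4\ell(x_0)+4\ell(x_1).
\]
Averaging over $x_1\sim p$ proves the first claim. Letting $x_1\to x_0$ gives $|m'|^2\le W''$. The one-dimensional Brascamp--Lieb inequality therefore gives $\int|m|^2p\le1$. Since $\langle m(x),b\rangle=x$, the second claim follows.

For the third, the function $h(x)=W'(x)-x$ is nondecreasing, with $\E h(X)=0$ and $\E[Xh(X)]=\delta$. Let $h(x_*)=0$. After a reflection we may assume $x_*\ge Q(1/2)$. Then $\E[|X-x_*||h(X)|]=\delta$, and $|X-x_*|\ge\sigma/4$ on $\{X\le Q(1/4)\}$. The negative part $h_-$ is nonincreasing, so
\[
\E|h(X)|=2\E h_-(X)\le8\E\big[h_-(X)1_{X\le Q(1/4)}\big]\le32\delta/\sigma.
\]
As $|x|\le|m(x)|\lesssim\sqrt{\ell(x)}$, we have $\omega\lesssim\ell^2p+\sigma|h|p\lesssim\omega$. By Cauchy--Schwarz,
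\[
\int|m^\perp|^2\omega\lesssim\Big(\int|m^\perp|^2p\int\ell^5p\Big)^{1/2}+\Big(\int\sigma|h|p\int\ell^2\omega\Big)^{1/2}\lesssim\sqrt\delta.\qedhere
\]
\end{proof}

\subsection{Trace inequalities}
Write $\|g\|_{H^1}^2=\int(g^2+|\nabla g|^2)\,d\mu$.

\begin{lemma}\label{le:trace}
There are vector fields $\Xi_+$ and $\Xi_-$ with $\int e^{|\Xi_\pm|^2/8}d\mu\lesssim1$ such that
\begin{equation}\label{eq:suptrace}
\sigma\sup G_g\lesssim\int\big(g+|\langle\nabla g,\Xi_+\rangle|+|\langle\nabla g,\Xi_-\rangle|\big)\,d\mu
\end{equation}
for all bounded smooth $g\ge0$ with bounded gradient. Moreover,
\begin{equation}\label{eq:trace}
\sigma^2\int\frac{(G_g')^2}\omega\lesssim\|g\|_{H^1}^2,\qquad g\in C_c^\infty(\R^n).
\end{equation}
\end{lemma}

\begin{proof}
For $x\le Q(3/5)$, couple the slice at $x_0=x$ with the slice at $x_1=Q(4/5)$, and let $\Xi_+(Z_0)=Z_1-Z_0$. Set $\Xi_+=0$ on the other slices. Define $\Xi_-$ symmetrically, moving the slices at $x\ge Q(2/5)$ to $Q(1/5)$. By symmetry we treat only $\Xi=\Xi_+$.

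Since $z(x_1)\ge1/5$, inequality \eqref{eq:displacement} gives
\[
\int e^{|\Xi|^2/8}d\mu\le1+\sqrt5\int z^{-1/2}p\lesssim1,\qquad G_{|\Xi|^2}\le4\ell p.
\]
Let $D=x_1-x\ge\sigma/5$ and $\kappa=\log(p(x_1)/p(x))\in[-\log5,\ell(x)]$. Drop the exponential factor in \eqref{eq:slices} and differentiate at $\theta=0$. We find that the linear functional
\[
\Lambda_x(g):=G_g'(x)-\frac1D\Big(\kappa G_g(x)+G_{\langle\nabla g,\Xi\rangle}(x)\Big)
\]
is nonnegative on bounded smooth $g\ge0$ with bounded gradient.

For such $g$, and $x\le Q(1/2)\le x'\le Q(3/5)$, integration yields
\[
G_g(x)\le G_g(x')+\frac C\sigma\int\big(g+|\langle\nabla g,\Xi\rangle|\big)\,d\mu.
\]
The range of $x'$ has length at least $\sigma/10$. Averaging over it proves \eqref{eq:suptrace}.

Now let $g\in C_c^\infty$ have arbitrary sign. Choose $x_*\in[Q(2/5),Q(3/5)]$ with $\sigma G_{g^2}(x_*)\le5\int g^2d\mu$. It suffices to prove \eqref{eq:trace} with the integral restricted to $x\le x_*$. By the entropy variational formula and the log-Sobolev inequality,
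\[
\frac18\int g^2|\Xi|^2d\mu\le\mathrm{Ent}_\mu(g^2)+\int g^2d\mu\cdot\log\int e^{|\Xi|^2/8}d\mu\lesssim\|g\|_{H^1}^2.
\]
Consequently,
\[
\sigma\int_{-\infty}^{x_*}\Lambda_x(g^2)\,dx\le\sigma G_{g^2}(x_*)+C\int\big(g^2+|g||\Xi||\nabla g|\big)\,d\mu\lesssim\|g\|_{H^1}^2.
\]
Positivity of $\Lambda_x$ implies $\Lambda_x(g)^2\le\Lambda_x(1)\Lambda_x(g^2)$. Also $\sigma\Lambda_x(1)\le\sigma|p'|+Cp\lesssim\omega$. Finally, Cauchy--Schwarz on the slice gives
\[
\sigma^2\big(G_g'-\Lambda_x(g)\big)^2\lesssim\ell^2G_g^2+G_{|\Xi|^2}G_{|\nabla g|^2}\lesssim\omega\,G_{g^2+|\nabla g|^2}.
\]
Thus $\sigma^2(G_g')^2/\omega\lesssim\sigma\Lambda_x(g^2)+G_{g^2+|\nabla g|^2}$, and integrating completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:additive}]
We use the duality behind the $H^{-1}$ inequality of Klartag \cite{Klartag} and Barthe--Klartag \cite{BK}. Let $L=\Delta-\langle\nabla V,\nabla\rangle$ and $u\in C_c^\infty$. Slicing in the direction $b_i$, the identity $\mu Lu=\operatorname{div}(\mu\nabla u)$ gives
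\[
\E[f_i(X_i)Lu(\xi)]=\int f_i\,G_{\partial_{b_i}u}'.
\]
Bochner's formula gives
\[
\sum_i\|\partial_{b_i}u\|_{H^1}^2\le\lambda\int\big(|\nabla u|^2+\|\nabla^2u\|_{\HS}^2\big)\,d\mu\le\lambda\int(Lu)^2d\mu.
\]
By \eqref{eq:trace} and Cauchy--Schwarz,
\[
\Big(\E\Big[Lu(\xi)\sum_if_i(X_i)\Big]\Big)^2\lesssim\lambda\Big(\sum_i\sigma_i^{-2}\int f_i^2\omega_i\Big)\int(Lu)^2d\mu.
\]
The functions $Lu$ are dense in the mean-zero subspace of $L^2(\mu)$ \cite{CFM}, and the theorem follows.
\end{proof}

Summing over components extends the theorem to vector-valued $f_i$.

\section{Proof of Theorem \ref{th:main}}\label{se:main}

Total correlation is unchanged by translating and rescaling the coordinates. We may therefore write
\[
X_i=\langle b_i,\xi\rangle,\qquad b_i=R^{1/2}e_i,\qquad R=\Corr(\rho),
\]
where $\xi$ is centered, isotropic and log-concave. The $b_i$ are unit vectors with $\sum_ib_ib_i^\top\le\lambda I$, and so $\sum_jR_{ij}^2\le\lambda$ for each $i$. Principal submatrices are denoted by a subscript $v$. Until the last step we assume that $\xi$ has a regular density.

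Let $Y_t=t\xi+B_t$, where $B$ is an independent Brownian motion. Let $\mu^t$ be the conditional law of $\sqrt t\,\xi$ given $Y_t$. It is regular, with
\begin{equation}\label{eq:Hessian}
I\le-\nabla^2\log\mu^t\le\big(1+(at)^{-1}\big)I.
\end{equation}
Let $\mathsf T_v(t)$ be the expected total correlation of $X_v$ given $Y_t$. Writing $I(\cdot\,;\cdot)$ for mutual information, we have
\begin{equation}\label{eq:split}
\HC(\rho_v)=\mathsf T_v(t)+\sum_{i\in v}I(X_i;Y_t)-I(X_v;Y_t).
\end{equation}
We take $t=1$, and bound $\mathsf T_v(1)$ and the difference of informations separately by sums over pairs.

\subsection{Two estimates on the posterior}
Throughout, $Z$ is an independent vector with the standard Gaussian law $\gamma$. If $\zeta$ is log-concave and $\mu_y$ is its conditional law given $\zeta+Z=y$, then $\Cov(\mu_y)\le I$. Hence
\begin{equation}\label{eq:tilt}
\nabla_y\int g\,d\mu_y=\Cov_{\mu_y}(g,\zeta),\qquad\Big|\nabla_y\int g\,d\mu_y\Big|^2\le\Var_{\mu_y}(g).
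\end{equation}

\begin{lemma}\label{le:width}
Let $\sigma(t)$ be the width of the marginal of $\mu^t$ in a fixed unit direction $b$. Then $\E\sigma(t)^{-4}\lesssim1$ for all $t\ge1$.
\end{lemma}

\begin{proof}
We first treat a small universal time $t_0\le1/2$. Let $\zeta=\sqrt{t_0}\,\xi$, whose Poincar\'e constant is at most $Ct_0$ by the KLS theorem. Put $X'=\langle b,\zeta\rangle$ and $A(y)=\Var_{\mu_y}(X')$. Then
\[
\nabla A=\Cov_{\mu_y}\big((X'-\E_{\mu_y}X')^2,\zeta\big).
\]
Comparison of moments for log-concave laws gives $|\nabla A|\lesssim A$, so $\log A$ is $C$-Lipschitz.

Apply Gaussian concentration in $Z$, and then the exponential integrability in $\zeta$ implied by its Poincar\'e inequality \cite[Section 4.4]{BGL}. For $t_0$ small enough, $A=A(\zeta+Z)$ satisfies $\E e^{\pm2(\log A-\E\log A)}\lesssim1$. It follows that $\E A^{-2}\lesssim(\E A)^{-2}$. We may also assume that $\zeta+Z$ has Poincar\'e constant at most $2$. Then \eqref{eq:tilt} and the law of total variance give $t_0=\Var X'\le3\E A$. Thus $\E\sigma(t_0)^{-4}\le\E A^{-2}\lesssim1$.

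For $t\ge1$, condition on $Y_{t_0}$, so that $\zeta\sim\mu^{t_0}$. The further observation is $Y'=\sqrt r\,\zeta+Z'$, where $r=t/t_0-1$ and $Z'$ is a new standard Gaussian. Apply \eqref{eq:suptrace} to $\mu^{t_0}$ and $g(x)=e^{-|Y'-\sqrt rx|^2/2}$, and divide by $\int g\,d\mu^{t_0}$. This bounds the maximum of the posterior density of $X'$. Since $\sqrt t\,\xi=\sqrt{1+r}\,\zeta$, we obtain
\[
\frac{\sigma(t_0)}{\sigma(t)}\lesssim\E\Big[1+\sum_\pm|\langle Z',\Xi_\pm(\zeta)\rangle|\ \Big|\ Y_{t_0},Y'\Big].
\]
Given $Y_{t_0}$, the right-hand side has fourth moment at most $C$, because $Z'$ is independent of $\zeta$ and $\int e^{|\Xi_\pm|^2/8}d\mu^{t_0}\lesssim1$.
\end{proof}

Define $\Delta(t)=I-\E\,\Cov(\mu^t)$, so that $0\le\Delta(t)\le I$.

\begin{lemma}\label{le:decay}
For $t\ge1$, we have $\tr\Delta(t)\lesssim nt^{-c}$.
\end{lemma}

\begin{proof}
We replace the Gaussian noise by a sum of copies of $\xi$. If $\xi\sim e^{-V}$ and $\bar\xi$ is a convex combination of copies of $\xi$, then
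\begin{equation}\label{eq:CZ}
\H(\bar\xi)\le\E V(\bar\xi)\le\E V(\xi)=\H(\xi),
\end{equation}
as observed by Cover and Zhang \cite{CZ}. Let $S_N$ be the sum of $N$ further independent copies of $\xi$, divided by $\sqrt N$. Ball and Nguyen \cite{BN} proved that, for an isotropic log-concave vector with spectral gap $g$,
\[
H(S_2\,|\,\gamma)\le\Big(1-\frac g{4(1+g)}\Big)H(S_1\,|\,\gamma).
\]
By the KLS theorem, $g\ge c$. By \eqref{eq:CZ}, $H(S_1|\gamma)-H(S_2|\gamma)\le\frac n2\log2$, and therefore $H(S_1|\gamma)\lesssim n$. Iteration gives $H(S_N|\gamma)\lesssim nN^{-c}$ when $N$ is a power of two. Talagrand's inequality lets us couple $S=S_N$ with $Z$, independently of $\xi$, so that $\|S-Z\|_2^2\lesssim nN^{-c}$.

Put $Y=\xi+Z/\sqrt t$ and $Y'=\xi+S/\sqrt t$. The vector $Y'$ is $1+\sqrt{N/t}$ times a convex combination of copies of $\xi$. Thus $I(S;Y')=\H(Y')-\H(\xi)\le n\sqrt{N/t}$. Any law $\pi$ satisfies $|\int x\,d\pi|^2\le2H(\pi|\gamma)$, so
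\[
\|\E[S\,|\,Y']\|_2^2\le2I(S;Y')+2H(S\,|\,\gamma)\lesssim n\big(\sqrt{N/t}+N^{-c}\big).
\]

We transfer this estimate to $Z$ using regularity of the score, in the spirit of \cite{PW}. If $Y\sim e^{-U}$, then $\psi(y):=\E[Z\,|\,Y=y]=\nabla U(y)/\sqrt t$ and $0\le\nabla^2U\le tI$. Hence $|\psi(Y)-\psi(Y')|\le|Z-S|$, and in particular $\|\psi(Y')\|_2\le3\sqrt n$. We conclude that
\begin{align*}
\tr\Delta(t)=\E\langle Z,\psi(Y)\rangle&\le\E\langle S,\psi(Y')\rangle+2\sqrt n\,\|S-Z\|_2\\
&\le3\sqrt n\,\|\E[S\,|\,Y']\|_2+2\sqrt n\,\|S-Z\|_2.
\end{align*}
Take $N$ of order $\sqrt t$.
\end{proof}

Write $\Delta_{ij}=\langle b_i,\Delta(t)b_j\rangle$. By Lemma \ref{le:decay}, for suitable $c$ and $C$,
\begin{equation}\label{eq:eta}
\frac1n\sum_i\Delta_{ii}\le\eta(t)^2:=\min\{1,C\lambda t^{-c}\},\qquad\int_1^\infty\eta(t)\frac{dt}t\lesssim\log(2\lambda).
\end{equation}

\subsection{Stochastic localization}
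For $t\ge1$, define
\[
m_v=\sqrt t\,\big(\E[\xi\,|\,X_v,Y_t]-\E[\xi\,|\,Y_t]\big).
\]
Write $m_i=m_{\{i\}}$, and let $m_i^\perp$ be its component orthogonal to $b_i$. Set
\[
\beta_{ij}(t)=\E\langle m_i^\perp,m_j^\perp\rangle+4\E\langle b_j,m_i^\perp\rangle^2+(2\Delta_{ii}+\eta)R_{ij}^2+\Delta_{ij}^2/\eta.
\]

\begin{proposition}\label{pr:localization}
Let $w'_{ij}=\frac12R_{ij}^2+\frac12\int_1^\infty\beta_{ij}(t)\,dt/t$. Then $w'([n])\lesssim\lambda_*n$, and $\mathsf T_v(1)\le w'(v)$ whenever $R_v\ge I/2$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{th:additive} and Lemma \ref{le:means} to $\mu^t$. The resulting variance deficits $\delta_i$ have mean $\Delta_{ii}$, so $\E|m_i^\perp|^2\le\Delta_{ii}$. Using Lemma \ref{le:width} and Cauchy--Schwarz,
\[
\E\Big|\sum_im_i^\perp\Big|^2\lesssim\lambda\sum_i\E\big[\sigma_i^{-2}\sqrt{\delta_i}\big]\lesssim\lambda\sum_i\sqrt{\Delta_{ii}}\le\lambda n\eta.
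\]
Both $\sum_j\E\langle b_j,m_i^\perp\rangle^2$ and $\sum_j\Delta_{ij}^2$ are at most $\lambda\Delta_{ii}$. Thus $\sum_{i\ne j}\beta_{ij}\lesssim\lambda n\eta$. By \eqref{eq:eta}, the integrals defining $w'$ converge absolutely and $w'([n])\lesssim\lambda_*n$.

Now fix $v$ with $R_v\ge I/2$, and let $E=R_v-I$. All sums below range over $v$. The bounds \eqref{eq:Hessian} pass to orthogonal projections. By the maximum entropy property of the Gaussian and Stam's inequality, the entropies of these projections converge, uniformly in $Y_t$, to the standard Gaussian ones. Hence
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\mathsf T_v(t)=-\tfrac12\log\det R_v\le\tfrac12\|E\|_{\HS}^2,
\end{equation}
where we used $\tr E=0$ and $x-\log(1+x)\le x^2$ for $x\ge-1/2$.

Apply the I-MMSE formula \cite{GSV} to both terms of $I(X_v;Y_t)=I(\xi;Y_t)-I(\xi;Y_t\,|\,X_v)$. It gives $\frac d{dt}I(X_v;Y_t)=\E|m_v|^2/(2t)$. By \eqref{eq:split},
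\begin{equation}\label{eq:drift}
-2t\,\mathsf T_v'(t)=\sum_i\E|m_i|^2-\E|m_v|^2.
\end{equation}
Let $\Pi=\sum_{i,j}(R_v^{-1})_{ij}b_ib_j^\top$ be the orthogonal projection onto the span of $(b_i)_{i\in v}$, and let $\Pi^\perp=I-\Pi$. We split \eqref{eq:drift} into two parts.

First, $\Pi\xi$ is a function of $X_v$. With $K=R_v^{-1}-I$, this gives
\[
\sum_i\E\langle b_i,m_i\rangle^2-\E|\Pi m_v|^2=\sum_i(1-\Delta_{ii})-\tr\big(\Pi(I-\Delta)\big)=\sum_{i,j}K_{ij}\Delta_{ij}.
\]
Since $K=-R_v^{-1}E=-E+ER_v^{-1}E$, we have $\|K\|_{\HS}\le2\|E\|_{\HS}$ and $K_{ii}\le2\sum_{j\ne i}R_{ij}^2$. Therefore
\begin{equation}\label{eq:parallel}
\sum_{i,j}K_{ij}\Delta_{ij}\le\sum_{i\ne j}\Big((2\Delta_{ii}+\eta)R_{ij}^2+\Delta_{ij}^2/\eta\Big).
\end{equation}

Second, let $\Phi=\Pi^\perp\sum_im_i^\perp$. As $\E[m_v\,|\,X_i,Y_t]=m_i$, we have $\E\langle m_v,\Phi\rangle=\sum_i\E|\Pi^\perp m_i^\perp|^2$. Expanding $\E|\Pi^\perp m_v-\Phi|^2\ge0$ gives
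\[
\E|\Pi^\perp m_v|^2\ge2\sum_i\E|\Pi^\perp m_i^\perp|^2-\E\Big|\sum_im_i^\perp\Big|^2.
\]
Rearrange, and use $|\Pi m_i^\perp|^2\le2\sum_{j\ne i}\langle b_j,m_i^\perp\rangle^2$, to get
\begin{equation}\label{eq:perp}
\sum_i\E|m_i^\perp|^2-\E|\Pi^\perp m_v|^2\le\sum_{i\ne j}\Big(\E\langle m_i^\perp,m_j^\perp\rangle+4\E\langle b_j,m_i^\perp\rangle^2\Big).
\end{equation}
By \eqref{eq:parallel} and \eqref{eq:perp}, the quantity \eqref{eq:drift} is at most $\sum_{i\ne j}\beta_{ij}$. Integrate and use \eqref{eq:limit}.
\end{proof}

\subsection{Langevin dynamics}
Let $\nu$ be the law of $Y_1$. Let $(U_\tau)_{\tau\ge0}$ solve
\[
dU_\tau=\nabla\log\nu(U_\tau)\,d\tau+\sqrt2\,d\widetilde B_\tau,\qquad U_0=Y_1,
\]
with an independent Brownian motion $\widetilde B$, and let $P_\tau$ be its semigroup. By the KLS theorem, $P_\tau$ contracts mean-zero functions in $L^2(\nu)$ by a factor $e^{-c\tau}$. Since $\nu$ is log-concave, we also have \cite[Sections 3.2 and 4.7]{BGL}
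\begin{equation}\label{eq:BE}
|\nabla P_\tau f|\le P_\tau|\nabla f|,\qquad2\tau|\nabla P_\tau f|^2\le P_\tau f^2-(P_\tau f)^2\le2\tau P_\tau|\nabla f|^2.
\end{equation}

Let $p_v(x,y)$ be the density of $X_v$ given $U_0=y$. By reversibility, its density given $U_\tau=y$ is $q_v^\tau(x,y)=P_\tau[p_v(x,\cdot)](y)$. Put $s_v^\tau=\nabla_y\log q_v^\tau$. When no arguments are shown, $s_v^\tau$ is evaluated at $(X_v,U_\tau)$. Let $\sigma_i(y)$ and $\omega_i(\cdot,y)$ be the width and weight of $p_i(\cdot,y)$.

\begin{lemma}\label{le:score}
For every $i$ and $\tau\ge0$,
\[
\E\Big[\sigma_i(U_0)^{-2}\int|s_i^\tau(x,U_\tau)|^2\,\omega_i(x,U_0)\,dx\Big]\lesssim e^{-c\tau}.
\]
\end{lemma}

\begin{proof}
We drop the index $i$ and write $q=q^\tau$. Let $\QQ$ be the measure $\omega(x,U_0)\,dx\,d\PP$. Under $\QQ$, the functions $q$ and $s^\tau$ are evaluated at $(x,U_\tau)$. By \eqref{eq:tail}, integrating out $x$ leaves a measure at most $C\PP$. In view of Lemma \ref{le:width} and Cauchy--Schwarz, it suffices to prove that $\int|s^\tau|^4d\QQ\lesssim e^{-c\tau}$.

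\emph{Step 1: a pointwise bound.} Fix $\theta=1/200$ and put $M=P_\tau(\sigma^{-1})$. Then $q\le M$ and $\|M\|_{L^2(\nu)}\lesssim1$. We have $\nabla_yp=p\,m$, where $m$ is the function of Lemma \ref{le:means} for the posterior given $U_0=y$. Thus $|\nabla_yp|\lesssim p\sqrt\ell\lesssim\sigma^{-\theta}p^{1-\theta}$. By \eqref{eq:BE} and H\"older's inequality,
\begin{equation}\label{eq:pointwise}
|\nabla_yq|\lesssim M^\theta q^{1-\theta}.
\end{equation}

\emph{Step 2: decay uniformly in $x$.} We claim that $\Gamma(y)=\sup_x|\nabla_yq(x,y)|$ satisfies
\begin{equation}\label{eq:uniform}
\|\Gamma\|_{L^2(\nu)}\lesssim e^{-c\tau}.
\end{equation}
Write $p=p^+-p^-$, where $p^\pm(x,y)=\int_{-\infty}^x(\partial_xp)_\pm$. Each of these functions increases in $x$ from $0$ to $\sigma(y)^{-1}$. For either sign, choose $-\infty=x_0<\dots<x_N=\infty$ so that $\E p^\pm(\cdot,U_0)$ has increments at most $C/N$. Monotonicity gives
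\[
\sup_x|P_\tau p^\pm-\E p^\pm|\le\max_j|P_\tau p^\pm(x_j,\cdot)-\E p^\pm(x_j,U_0)|+C/N.
\]
The squared $L^2(\nu)$ norm of the right-hand side is $\lesssim Ne^{-c\tau}+N^{-2}$. Optimizing over $N$ shows that $\sup_x|q^\tau(x,\cdot)-\rho_i(x)|$ has norm $\lesssim e^{-c\tau}$. For $\tau\ge1$, apply $2|\nabla P_1f|^2\le P_1f^2$ to $f=q^{\tau-1}(x,\cdot)-\rho_i(x)$ to get \eqref{eq:uniform}. For $\tau\le1$, use $\Gamma\lesssim M$, which follows from \eqref{eq:pointwise}.

\emph{Step 3: small denominators.} We claim that
\begin{equation}\label{eq:small}
\QQ(q<\varepsilon)\lesssim\varepsilon^{1/6},\qquad0<\varepsilon<1.
\end{equation}
Let $A=\{x:q(x,U_\tau)<\varepsilon\}$, $z=\sigma(U_0)p(\cdot,U_0)$ and $h=\varepsilon^{1/3}$. By \eqref{eq:tail} and Jensen's inequality, it suffices to show that $\E\sup_Az\lesssim h$.

Cover $[-1/h,1/h]$ by $O(h^{-2})$ intervals $J$ of length $h$. Let $A'$ consist of the points $\inf(A\cap J)$ and $\sup(A\cap J)$, over those $J$ which meet $A$. This set depends only on $U_\tau$, and $q\le\varepsilon$ on it. Conditioning on $U_\tau$ gives
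\[
\E\sum_{x\in A'}z(x)\lesssim\E\sum_{x\in A'}q(x,U_\tau)\lesssim\varepsilon h^{-2}=h.
\]

Suppose $\sigma(U_0)\ge4h$, which fails with probability $\lesssim h$. We check that $\sup_{A\cap J}z\le4\max_{A'}z$ for each $J$ meeting $A$. Fix a mode of $z$. If it does not lie between the two chosen points of $J$, the inequality follows from monotonicity. Otherwise, assume by symmetry that at least half of the mass of $p(\cdot,U_0)$ lies to the right of the mode. The interval $J$ has mass at most $1/4$. At $\sup(A\cap J)$, the concavity of $z\circ Q$ therefore gives $z\ge1-F\ge1/4$, as required.

It remains to consider $|x|\ge1/h$. Lemma \ref{le:means} gives $|x-\E[X_i\,|\,U_0]|\lesssim\sqrt\ell\lesssim1/z(x)$. Hence $|x|z(x)\lesssim1+|\E[X_i\,|\,U_0]|$, and so $\E\sup_{|x|\ge1/h}z\lesssim h$. This proves \eqref{eq:small}.

\emph{Step 4: interpolation.} We have $|s^\tau|\le\Gamma/q$, and $|s^\tau|\lesssim(M/q)^\theta$ by \eqref{eq:pointwise}. Take their geometric mean with weights $\theta$ and $1-\theta$. As $M/q\ge1$, we get $|s^\tau|\lesssim(M\Gamma)^\theta q^{-2\theta}$. Consequently,
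\[
\int|s^\tau|^4d\QQ\lesssim\Big(\int(M\Gamma)^{8\theta}d\nu\Big)^{1/2}\Big(\int q^{-16\theta}d\QQ\Big)^{1/2}\lesssim e^{-c\tau},
\]
by \eqref{eq:uniform}, \eqref{eq:small} and $16\theta<1/6$.
\end{proof}

\begin{proposition}\label{pr:Langevin}
Let $w''_{ij}=\int_0^\infty\E\langle s_i^\tau,s_j^\tau\rangle\,d\tau$. Then $w''([n])\lesssim\lambda n$, and
\[
\sum_{i\in v}I(X_i;Y_1)-I(X_v;Y_1)\le w''(v)\qquad\text{for every }v.
\]
\end{proposition}

\begin{proof}
Since $\omega_i\ge p_i$ and $\sigma_i\le\sqrt{12}$, Lemma \ref{le:score} gives $\E|s_i^\tau|^2\lesssim e^{-c\tau}$. The integrals thus converge absolutely. Apply the entropy dissipation formula for $P_\tau$ to the bounded positive function $p_v(x,\cdot)$, and integrate in $x$. This gives
\[
I(X_v;Y_1)=\int_0^\infty\E|s_v^\tau|^2d\tau.
\]
Differentiating the marginalization formula shows that $\E[s_v^\tau\,|\,X_i,U_\tau]=s_i^\tau$ for $i\in v$. Expanding $\E|s_v^\tau-\sum_{i\in v}s_i^\tau|^2\ge0$, we find
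\[
\sum_{i\in v}\E|s_i^\tau|^2-\E|s_v^\tau|^2\le\sum_{i,j\in v,\ i\ne j}\E\langle s_i^\tau,s_j^\tau\rangle.
\]
Integration proves the second claim.

For the first, let $\Phi=\sum_{i=1}^ns_i^\tau$, which has mean zero given $U_\tau$. Variances of vectors are summed over components. Given $U_\tau$, the law of $U_0$ is the transition kernel of $P_\tau$, which has Poincar\'e constant at most $2\tau$ by \eqref{eq:BE}. Given $(U_0,U_\tau)$, the law of $\xi$ is $\mu^1$, which depends only on $U_0$. The law of total variance and \eqref{eq:tilt} therefore give
\[
\E|\Phi|^2\le(1+2\tau)\,\E\,\Var(\Phi\,|\,U_0,U_\tau).
\]
For fixed $U_\tau$, the vector $\Phi$ is an additive function of $X_1,\dots,X_n$. Theorem \ref{th:additive} and Lemma \ref{le:score} bound the right-hand side by $C(1+\tau)e^{-c\tau}\lambda n$. Hence $w''([n])\le\int_0^\infty\E|\Phi|^2d\tau\lesssim\lambda n$.
\end{proof}

\subsection{Completing the proof}
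Let $\widetilde w$ be the symmetrization of $w'+w''$. By \eqref{eq:split} and the two propositions,
\[
\widetilde w([n])\lesssim\lambda_*n,\qquad\HC(\rho_v)\le\widetilde w(v)\quad\text{whenever }R_v\ge I/2.
\]
The signs of the weights are not apparent from their definition. However, if $|R_{ij}|\le1/2$, we may take $v=\{i,j\}$, and $\HC\ge0$ gives $\widetilde w_{ij}\ge0$.

Each $i$ has at most $4\lambda$ indices $j$ with $|R_{ij}|>1/2$. For these pairs, Cauchy--Schwarz gives $\widetilde w_{ij}\ge-d_i-d_j$, where
\[
d_i=\int_0^\infty\E|s_i^\tau|^2d\tau+\int_1^\infty\Delta_{ii}\frac{dt}t,\qquad\sum_id_i\lesssim n\log(2\lambda).
\]
Deleting these pairs thus increases the total weight by at most $C\lambda_*n$. Set
\[
w_{ij}=\widetilde w_{ij}1_{\{|R_{ij}|\le1/2\}}+4R_{ij}^2.
\]
These weights are nonnegative, and $w([n])\lesssim\lambda_*n$. If $R_v\ge I/2$, then $v$ contains no deleted pair, so $\HC(\rho_v)\le w(v)$. Otherwise $w(v)\ge4\|R_v-I\|_{\HS}^2\ge1$. This proves the theorem for regular $\xi$.

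A general $\xi$ is a weak limit of regular, centered, isotropic vectors \cite[Section 2]{BKL}. Keep the $b_i$ fixed. The resulting weights are nonnegative and bounded, so they converge along a subsequence. The inequalities pass to the limit because relative entropy is jointly lower semicontinuous under weak convergence.\hfill\qedsymbol

\section{Proofs of the corollaries and of sharpness}\label{se:sharp}

\subsection{Proof of Corollary \ref{co:select}}
By averaging, some set $A$ of size $2m$ has $w(A)\le(2m/n)^2w([n])$. Let $S$ consist of the $m$ elements $i\in A$ with the smallest degrees $\sum_{j\in A\setminus\{i\}}w_{ij}$. Each of these degrees is at most $w(A)/m\lesssim\lambda_*m/n$. Hence $w(v)\lesssim\lambda_*m|v|/n$ for every $v\subset S$.\hfill\qedsymbol

\subsection{Proof of Corollary \ref{co:sample}}
The weights are nonnegative, so $\E w(v)\le\alpha\,w([n])$. Apply Theorem \ref{th:main} and \eqref{eq:Pinsker}.\hfill\qedsymbol

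\subsection{Proof of Remark \ref{re:sharp}}
For (1), let $2\le k\le m\le n$ be powers of two, and put $r=kn/m$. Let $J$ be a symmetric $r\times r$ Hadamard matrix with its diagonal replaced by zeros. Let $\rho$ be the Gaussian measure whose covariance $R$ consists of $m/k$ diagonal blocks equal to $I+J/(4\sqrt r)$. Then $I/2\le R\le3I/2$. Every set of size $m$ contains a $k$-set $v$ lying in one block, and for this set
\[
\HC(\rho_v)=-\tfrac12\log\det R_v\gtrsim\|R_v-I\|_{\HS}^2=\frac{k(k-1)}{16r}\gtrsim\frac mn\,k.
\]
When $m=k$ there is only one block. The total variation distance between $N(0,R_v)$ and $N(0,I)$ is comparable to $\min\{1,\|R_v-I\|_{\HS}\}$ \cite{DMR}. It is therefore at least $c\min\{1,k/\sqrt n\}$ for every $k$-set.

For (2), let $\lambda\ge2$ be an integer dividing $n$. Take independent Gaussian blocks of size $\lambda$, with all correlations inside a block equal to $1/2$. Then $\Corr(\rho)\le\lambda I$, and every pair inside a block needs weight at least $c$. For $\lambda=1$, a product of $n/2$ uniform measures on disks needs total weight at least $cn$.

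For (3), let $G,Z_1,\dots,Z_n$ be independent standard Gaussians. Set $X_0=G$ and $X_i=|Z_i|+G/\sqrt n$. This vector in $\R^{n+1}$ is strongly log-concave with a universal constant, and its correlation matrix is at most $CI$. The event $\{x_0>0,\ x_i<0\}$ is null under $\rho_{0i}$ and has probability at least $c/\sqrt n$ under $\rho_0\otimes\rho_i$. Thus $\HC(\rho_{0i})\ge c/\sqrt n$, which forces $\sum_iw_{0i}\gtrsim\sqrt n$.

The same example explains the boundary term in Theorem \ref{th:additive}. For $f=1_{(-\infty,0)}$, we have $\sum_{i\ge1}\Var f(X_i)\lesssim\sqrt n$, while conditioning on $G$ shows that $\Var(\sum_{i\ge1}f(X_i))\gtrsim n$.

\end{document}
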